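\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ud}{\mathrm{d}}

\title{\textbf{Lipschitz continuity of probability kernels:\\ a short proof by duality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A posterior distribution is stable under errors in the data when the corresponding probability kernel is Lipschitz continuous. For kernels of the form $g(x,\theta)\pi(\ud\theta)$, Dolera and Mainini bounded the Lipschitz constant in total variation and in the Wasserstein distances $\W_1$ and $\W_2$, by means of Fisher information and of Poincar\'e or Sobolev constants. Their argument for $\W_2$ passes through the continuity equation and the Benamou--Brenier formula.

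We give a short proof of all four parts of their main theorem, with the same constants. It consists of one integration by parts in $x$, tested against an explicit soft minimum of finitely many smooth functions of $\theta$. The only facts needed from optimal transport are Kantorovich duality and the completeness of Wasserstein spaces.
\end{abstract}

\noindent\emph{Mathematics subject classification.} 49Q22, 62F15.

\noindent\emph{Key words and phrases.} Probability kernel, Kantorovich duality, Wasserstein distance, Poincar\'e inequality, soft minimum.

\section{Introduction}

\subsection{Formulation of the problem and main contribution}

In Bayesian inference, an observation $x$ in a sample space $\X\subseteq\R^m$ turns a prior $\pi$ on $\R^d$ into a posterior
\begin{equation}\label{kernel}
\mu_x(\ud\theta):=\pi(\ud\theta|x)=g(x,\theta)\,\pi(\ud\theta).
\end{equation}
One would like to know that nearby observations produce nearby posteriors. Since conditional distributions are determined only for almost every $x$, the question is whether there is a \emph{version} of \eqref{kernel}, that is, a probability kernel $(\mu_x^*)_{x\in\X}$ with $\mu^*_x=\mu_x$ for Lebesgue-a.e.\ $x$, such that
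\begin{equation}\label{lip}
\ud(\mu^*_x,\mu^*_y)\le L\,|x-y|\qquad\forall\,x,y\in\X .
\end{equation}
The distance $\ud$ will be one of
\[
\ud_{TV}(\mu,\nu):=\sup_{B\text{ Borel}}|\mu(B)-\nu(B)|,\qquad
\W_s(\mu,\nu):=\Big(\inf_{\gamma\in\mathcal F(\mu,\nu)}\int|\theta-\eta|^s\,\gamma(\ud\eta\,\ud\theta)\Big)^{1/s}.
\]
Here $\mathcal F(\mu,\nu)$ is the set of couplings of $\mu$ and $\nu$, and $\W_s$ is considered on the space $\mathcal P_s(\R^d)$ of probability measures with finite $s$-th moment.

Dolera and Mainini \cite[Theorem 2.2]{DM} gave four sufficient conditions for \eqref{lip}, each with an explicit $L$. Their result is restated below as Theorem \ref{main}, and our purpose is to prove it by elementary means. We use two lemmas. Lemma \ref{meanvalue} is a mean value inequality for $x\mapsto\mu_x$, valid outside a single null set that does not depend on the test function. Lemma \ref{potentials} replaces a pair of Kantorovich potentials with smooth test functions, given by a closed formula. Each of the four estimates then follows from H\"older's inequality and the relevant hypothesis.

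\subsection{Earlier work and origin of the ideas}

The proof in \cite{DM} first builds a $\W_1$-Lipschitz version and restricts it to almost every line in a given direction. Along each such line it obtains a velocity field from the Riesz theorem, and shows that the field can be chosen jointly measurable and solves the continuity equation. It then invokes \cite[Theorem 8.3.1]{AGS}, which rests on regularizing that equation and solving it by characteristics, and reaches the remaining lines by lower semicontinuity. The dynamic approach is also the basis of the statistical developments in \cite{DFM,DFG}, and of a related comparison between Fisher--Rao and Wasserstein curves in \cite{CWDS}. None of these steps occurs below.

The closest antecedent of our argument is the dual method of Kuwada \cite{K}, developed in \cite{GKO,AGS2,GH}, which builds on the link between transport and Hamilton--Jacobi equations found in \cite{OV,BGL}. One differentiates $t\mapsto\int Q_tf\,\ud\mu_t$, where $Q_tf$ is the Hopf--Lax evolution of a potential $f$, and absorbs the resulting terms by Young's inequality. We take that scheme from these works. Its justification requires the differentiability theory of $Q_tf$, which is in general only Lipschitz. Moreover, the hypotheses of Theorem \ref{main} concern $C^1$ test functions, and $\pi$ may charge the set where $Q_tf$ is not differentiable. The general theorem of Gigli and Han \cite{GH} assumes $\W_2$-continuity and bounded densities, neither of which is given here.

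We avoid the Hopf--Lax semigroup by working with a soft minimum of finitely many explicit functions. The differential inequality that we need then holds at every point, simply by convexity. Dual formulas for transport distances over regular Hamilton--Jacobi subsolutions are well known, see for instance \cite{AES,LMS}. Smoothing a finite minimum of subsolutions by exponential weights is also a known device, used by Dupuis and Wang \cite{DW} in importance sampling. Our contribution is to use this device for a direct proof of the dual bound, for $\W_1$ and $\W_2$ at once, and to combine it with Lemma \ref{meanvalue}.

\section{Main result}

We write $\mathcal L^m$ for Lebesgue measure, $\nabla_x$ for the gradient in $x$, and $\nabla$ for the gradient in $\theta$.

\begin{assumptions}\label{ass}
The set $\X\subseteq\R^m$ is open and convex, $\Theta\subseteq\R^d$ is open, and $\pi$ is a $\sigma$-finite Borel measure concentrated on $\Theta$. The function $g:\X\times\Theta\to[0,+\infty)$ is measurable, and $g(x,\cdot)$ is a probability density with respect to $\pi$ for each $x$. For $\pi$-a.e.\ $\theta$ we have $g(\cdot,\theta)\in W^{1,1}_{loc}(\X)$, and $\nabla_xg$ is $(\mathcal L^m\otimes\pi)$-integrable on $\mathbb K\times\Theta$ for every compact $\mathbb K\subset\X$.
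\end{assumptions}

Three quantities enter the estimates. For a measure $\mu$ on $\Theta$ and $1\le q<+\infty$, the Poincar\'e constant $\mathcal C_q[\mu]$ is the least constant such that
\begin{equation}\label{poincare}
\inf_{a\in\R}\|\psi-a\|_{L^q(\mu)}\le\mathcal C_q[\mu]\,\|\nabla\psi\|_{L^q(\mu)}\qquad\forall\,\psi\in C^1_c(\R^d).
\end{equation}
For $1\le p<d$ put $p^*=dp/(d-p)$, and for $p=d=1$ put $p^*=+\infty$. The Sobolev--Poincar\'e constant $\mathcal S_p(\Theta)$ is the least constant such that
\begin{equation}\label{sobolev}
\inf_{a\in\R}\|\psi-a\|_{L^{p^*}(\Theta)}\le\mathcal S_p(\Theta)\,\|\nabla\psi\|_{L^p(\Theta)}\qquad\forall\,\psi\in C^1_c(\R^d).
\end{equation}
Finally, when $g(x,\cdot)>0$ $\pi$-a.e., the Fisher functional is
\[
\mathcal J_\pi[g(x,\cdot)]:=\Big(\int_\Theta\frac{|\nabla_xg(x,\theta)|^2}{g(x,\theta)}\,\pi(\ud\theta)\Big)^{1/2}.
\]
A prime denotes the H\"older conjugate of an exponent. Finiteness of a product is meant to include that of its factors.

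\begin{theorem}[Dolera--Mainini]\label{main}
Let Assumptions \ref{ass} hold. In the statements concerning $\W_s$, let also $\mu_x\in\mathcal P_s(\R^d)$ for a.e.\ $x$. In each of the following cases, if $K<+\infty$, the kernel \eqref{kernel} has a version that satisfies \eqref{lip} with the indicated $\ud$ and $L$.
\begin{itemize}
\item[\bf(i)] $\ud=\ud_{TV}$ and $L=K/2$, where
\[
K:=\esssup_{x\in\X}\|\nabla_xg(x,\cdot)\|_{L^1(\pi)}.
\]
\item[\bf(ii)] $\ud=\W_1$ and $L=K$, where $1<p\le+\infty$, $q=p'$ and
\[
K:=\pi(\Theta)^{1/q}\,\mathcal C_q[\pi]\,\esssup_{x\in\X}\|\nabla_xg(x,\cdot)\|_{L^p(\pi)}.
\]
\item[\bf(iii)] $\ud=\W_2$ and $L=K$, where $g>0$ $(\mathcal L^m\otimes\pi)$-a.e.\ and
\[
K:=\esssup_{x\in\X}\ \mathcal C_2[\mu_x]\,\mathcal J_\pi[g(x,\cdot)].
\]
\item[\bf(iv)] $\ud=\W_2$ and $L=K$, where $\pi$ is Lebesgue measure on $\Theta$, $g>0$ a.e., $p\le2$ is an exponent allowed in \eqref{sobolev}, $r=p^*$ and
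\[
K:=\mathcal S_p(\Theta)\,\esssup_{x\in\X}\Big\|\frac1{g(x,\cdot)}\Big\|^{1/2}_{L^{p/(2-p)}(\Theta)}\|\nabla_xg(x,\cdot)\|_{L^{r'}(\Theta)}.
\]
\end{itemize}
\end{theorem}

In \cite{DM} it is further assumed that $\pi$ is a probability measure with support $\overline\Theta$, that $\Theta$ is connected, and that $g$ is integrable on all of $\X\times\Theta$. We shall not use these conditions. In particular, {\bf(iv)} covers $\Theta=\R^d$. The exponent $r$ is left unspecified in the statement of {\bf(iv)} in \cite{DM}, and $r=p^*$ is the value used in its proof. The restriction $p\le2$ is implicit there in the exponent $p/(2-p)$, which is read as $+\infty$ when $p=2$.

\section{Proofs}

For a function $u$ on $[0,1]\times\R^d$ we write $u_t:=u(t,\cdot)$ and $Du:=(\partial_tu,\nabla u)$.

\subsection{A mean value inequality for kernels}

For a.e.\ $z\in\X$ we have $\nabla_xg(z,\cdot)\in L^1(\pi)$. For such $z$ and any bounded Borel function $\psi$, set
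\[
\Lambda_z(\psi):=\int_\Theta\psi(\theta)\,\nabla_xg(z,\theta)\,\pi(\ud\theta)\in\R^m .
\]
By Fubini's theorem and the definition of weak gradient,
\begin{equation}\label{parts}
-\int_\X\nabla_x\zeta(z)\Big(\int\psi\,\ud\mu_z\Big)\ud z=\int_\X\zeta(z)\,\Lambda_z(\psi)\,\ud z\qquad\forall\,\zeta\in C^\infty_c(\X).
\end{equation}
Taking $\psi=1$ gives $\Lambda_z(1)=0$ a.e. Hence, for a.e.\ $z$,
\begin{equation}\label{constants}
\Lambda_z(\psi)=\Lambda_z(\psi-a)\qquad\text{for all $\psi$ and all $a\in\R$.}
\end{equation}

\begin{lemma}\label{meanvalue}
There is a set $\X_0\subseteq\X$ of full measure with the following property. Let $x,y\in\X_0$ and $A\in\R$. Let $u:[0,1]\times\R^d\to\R$ be bounded, Borel, and differentiable in $t$ with $\partial_tu$ bounded. If, for every $t\in[0,1]$,
\begin{equation}\label{hyp}
\int\partial_tu_t\,\ud\mu_z+(y-x)\cdot\Lambda_z(u_t)\le A\qquad\text{for a.e. }z\in\X,
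\end{equation}
then $\displaystyle\int u_1\,\ud\mu_y-\int u_0\,\ud\mu_x\le A$.
\end{lemma}

\begin{proof}
Let $\rho_k$ be standard nonnegative mollifiers on $\R^m$, supported in the ball of radius $1/k$. For $x\in\X$ and $k$ large,
\[
g_k(x,\cdot):=\int_\X\rho_k(z-x)\,g(z,\cdot)\,\ud z
\]
is a probability density with respect to $\pi$. Let $\X_0$ be the set of $x$ for which $g_k(x,\cdot)\to g(x,\cdot)$ in $L^1(\pi)$. By Lebesgue's differentiation theorem and Fubini's theorem, for a.e.\ $x$ this convergence holds $\pi$-a.e., hence in $L^1(\pi)$ by Scheff\'e's lemma. So $\X_0$ has full measure.

Put $x_t:=x+t(y-x)$. By convexity of $\X$, for $k$ large the functions $\rho_k(\cdot-x_t)$, $t\in[0,1]$, are all supported in one compact subset of $\X$. Define
\[
F_k(t):=\int_\X\rho_k(z-x_t)\Big(\int u_t\,\ud\mu_z\Big)\ud z .
\]
The function $\rho_k(z-x_t)u(t,\theta)$ has a bounded $t$-derivative, so we may differentiate under the integral sign. Applying \eqref{parts} with $\zeta=\rho_k(\cdot-x_t)$ and $\psi=u_t$, we find
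\[
F_k'(t)=\int_\X\rho_k(z-x_t)\Big(\int\partial_tu_t\,\ud\mu_z+(y-x)\cdot\Lambda_z(u_t)\Big)\ud z\le A .
\]
Thus $F_k(1)-F_k(0)\le A$. Since $x,y\in\X_0$, we have $F_k(0)\to\int u_0\,\ud\mu_x$ and $F_k(1)\to\int u_1\,\ud\mu_y$.
\end{proof}

\subsection{Smooth potentials from a soft minimum}

We recall Kantorovich duality \cite[Theorem 5.10(i)]{V}. If $\mu,\nu$ are probability measures on $\R^d$ and $c:\R^d\times\R^d\to[0,+\infty)$ is continuous, then
\begin{equation}\label{kantorovich}
\inf_{\gamma\in\mathcal F(\mu,\nu)}\int c\,\ud\gamma=\sup\Big\{\int\phi\,\ud\nu-\int f\,\ud\mu\Big\},
\end{equation}
where the supremum runs over bounded continuous $f,\phi$ with $\phi(\theta)\le f(\eta)+c(\eta,\theta)$ for all $\eta,\theta$.

For $\Gamma\subseteq\R\times\R^d$, let $\mathcal U(\Gamma)$ be the class of $u\in C^1([0,1]\times\R^d)$ that are constant outside a compact set and satisfy $Du\in\Gamma$ everywhere. For such $u$, each $u_t$ differs from an element of $C^1_c(\R^d)$ by a constant, so it may be used in \eqref{poincare} and \eqref{sobolev}.

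\begin{lemma}\label{potentials}
Let $H\in C^1([0,1]\times\R^d)$ be nonnegative, with $H(t,\theta)\to+\infty$ as $|\theta|\to\infty$, uniformly in $t$. Let $\Gamma$ be a convex set containing the origin and all values of $DH$. Suppose that the probability measures $\mu,\nu$ satisfy
\[
\int u_1\,\ud\nu-\int u_0\,\ud\mu\le A\qquad\forall\,u\in\mathcal U(\Gamma).
\]
Then
\[
\inf_{\gamma\in\mathcal F(\mu,\nu)}\int H(1,\theta-\eta)\,\gamma(\ud\eta\,\ud\theta)\le A+H(0,0).
\]
\end{lemma}

\begin{proof}
Let $f,\phi$ be admissible in \eqref{kantorovich} for the cost $c(\eta,\theta)=H(1,\theta-\eta)$. Fix a dense sequence $(\eta_j)$ in $\R^d$ and set
\[
h_j(t,\theta):=f(\eta_j)+H(t,\theta-\eta_j),\qquad
w^n:=-\frac1n\log\Big(\frac1n\sum_{j=1}^ne^{-nh_j}\Big).
\]
Then
\begin{equation}\label{softmin}
\min_{j\le n}h_j\le w^n\le\min_{j\le n}h_j+\frac{\log n}{n},
\qquad
Dw^n=\frac{\sum_{j\le n}e^{-nh_j}Dh_j}{\sum_{j\le n}e^{-nh_j}}\in\Gamma,
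\end{equation}
the inclusion being due to the convexity of $\Gamma$.

Let $M:=\sup\phi$. Choose $\beta\in C^1(\R)$ with $0\le\beta'\le1$, equal to the identity on $(-\infty,M]$ and constant on $[M+1,+\infty)$. Put $u^n:=\beta(w^n)$. As $0\in\Gamma$, we have $Du^n=\beta'(w^n)Dw^n\in\Gamma$. Also $w^n\to+\infty$ as $|\theta|\to\infty$, uniformly in $t$. Hence $u^n\in\mathcal U(\Gamma)$.

At $t=1$, admissibility gives $h_j(1,\cdot)\ge\phi$ for all $j$, and so $u^n_1\ge\beta(\phi)=\phi$. At $t=0$, we use $\beta(v)\le v$, then \eqref{softmin}, then the density of $(\eta_j)$, to get
\[
\limsup_{n\to\infty}u^n_0(\theta)\le\inf_j\big[f(\eta_j)+H(0,\theta-\eta_j)\big]\le f(\theta)+H(0,0).
\]
Since $u^n_0\le M+1$, Fatou's lemma yields
\[
\int\phi\,\ud\nu\le A+\limsup_{n\to\infty}\int u_0^n\,\ud\mu\le A+\int f\,\ud\mu+H(0,0).
\]
The claim follows from \eqref{kantorovich}.
\end{proof}

\subsection{The four estimates: proof of Theorem \ref{main}}

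When $\W_s$ is involved, remove from $\X_0$ the null set where $\mu_x\notin\mathcal P_s(\R^d)$. It is enough to prove
\begin{equation}\label{goal}
\ud(\mu_x,\mu_y)\le L\,|x-y|\qquad\forall\,x,y\in\X_0 .
\end{equation}
Indeed, $\X_0$ is dense in $\X$, and the target space is complete (for $\W_s$, see \cite[Theorem 6.18]{V}). So $x\mapsto\mu_x$ extends from $\X_0$ to an $L$-Lipschitz map $x\mapsto\mu_x^*$ on $\X$. This map is weakly continuous. Thus $x\mapsto\mu_x^*(B)$ is lower semicontinuous for open $B$, hence Borel for every Borel $B$, and $(\mu_x^*)$ is a probability kernel.

From now on, fix $x,y\in\X_0$ and put $\ell:=K|x-y|$.

\medskip
\noindent\textbf{Proof of (i).}
For a Borel set $B$, take $u(t,\theta)=\mathbf 1_B(\theta)-\frac12$. Then $\partial_tu=0$ and $|\Lambda_z(u_t)|\le K/2$ for a.e.\ $z$. Lemma \ref{meanvalue} gives $\mu_y(B)-\mu_x(B)\le\ell/2$. Exchanging $B$ with its complement proves \eqref{goal}.\hfill$\square$

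\medskip
\noindent\textbf{Proof of (ii).}
By \eqref{constants}, H\"older's inequality and \eqref{poincare}, for a.e.\ $z$ and all $\psi\in C^1_c(\R^d)+\R$,
\[
|\Lambda_z(\psi)|\le\inf_a\|\psi-a\|_{L^q(\pi)}\,\|\nabla_xg(z,\cdot)\|_{L^p(\pi)}\le K\sup|\nabla\psi| .
\]
For $\delta>0$, choose
\[
\Gamma=\{(0,b):|b|\le1\},\qquad H(t,\theta)=\sqrt{\delta^2+|\theta|^2}.
\]
Every $u\in\mathcal U(\Gamma)$ has $\partial_tu=0$ and $|\nabla u|\le1$, so it satisfies \eqref{hyp} with $A=\ell$. Lemmas \ref{meanvalue} and \ref{potentials} give $\W_1(\mu_x,\mu_y)\le\ell+\delta$. Let $\delta\to0$.\hfill$\square$

\medskip
\noindent\textbf{Proof of (iii) and (iv).}
In both cases, for a.e.\ $z$,
\begin{equation}\label{dualnorm}
|\Lambda_z(\psi)|\le K\,\|\nabla\psi\|_{L^2(\mu_z)}\qquad\forall\,\psi\in C^1_c(\R^d)+\R .
\end{equation}
In case {\bf(iii)}, this follows from \eqref{constants}, the Cauchy--Schwarz inequality and \eqref{poincare}:
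\[
|\Lambda_z(\psi)|\le\inf_a\|\psi-a\|_{L^2(\mu_z)}\,\mathcal J_\pi[g(z,\cdot)]
\le\mathcal C_2[\mu_z]\,\mathcal J_\pi[g(z,\cdot)]\,\|\nabla\psi\|_{L^2(\mu_z)}.
\]
In case {\bf(iv)}, \eqref{constants}, H\"older's inequality and \eqref{sobolev} give
\[
|\Lambda_z(\psi)|\le\mathcal S_p(\Theta)\,\|\nabla\psi\|_{L^p(\Theta)}\,\|\nabla_xg(z,\cdot)\|_{L^{r'}(\Theta)}.
\]
H\"older's inequality with $\frac2p=1+\frac{2-p}{p}$ then completes the proof of \eqref{dualnorm}, since
\[
\|\nabla\psi\|^2_{L^p(\Theta)}=\Big\||\nabla\psi|^2g(z,\cdot)\cdot\frac1{g(z,\cdot)}\Big\|_{L^{p/2}(\Theta)}
\le\|\nabla\psi\|^2_{L^2(\mu_z)}\Big\|\frac1{g(z,\cdot)}\Big\|_{L^{p/(2-p)}(\Theta)}.
\]

For $\delta>0$, choose
\[
\Gamma=\Big\{(a,b):a+\tfrac12|b|^2\le0\Big\},\qquad H(t,\theta)=\frac{|\theta|^2}{2(t+\delta)}.
\]
The set $\Gamma$ is convex and contains the origin. Moreover $\partial_tH+\frac12|\nabla H|^2=0$ and $H(0,0)=0$. If $u\in\mathcal U(\Gamma)$, then by \eqref{dualnorm} the left-hand side of \eqref{hyp} is at most
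\[
-\tfrac12\|\nabla u_t\|^2_{L^2(\mu_z)}+\ell\,\|\nabla u_t\|_{L^2(\mu_z)}\le\tfrac12\ell^2 .
\]
Lemmas \ref{meanvalue} and \ref{potentials}, with $A=\ell^2/2$, give
\[
\frac{\W_2^2(\mu_x,\mu_y)}{2(1+\delta)}\le\frac{\ell^2}{2}.
\]
Letting $\delta\to0$ proves \eqref{goal}, and with it the theorem.\hfill$\square$

\begin{remark}
The same argument gives the analogue of {\bf(iii)} for every $1<s<+\infty$. Suppose that $g>0$ a.e., that $\mu_x\in\mathcal P_s(\R^d)$ for a.e.\ $x$, and that
\[
K:=\esssup_{x\in\X}\ \mathcal C_{s'}[\mu_x]\,\big\|\nabla_xg(x,\cdot)/g(x,\cdot)\big\|_{L^s(\mu_x)}<+\infty .
\]
Then \eqref{dualnorm} holds with $L^{s'}(\mu_z)$ in place of $L^2(\mu_z)$. Take $\Gamma=\{(a,b):a+|b|^{s'}/s'\le0\}$ and $H=|\theta|^s/\big(s(t+\delta)^{s-1}\big)$. Young's inequality gives \eqref{hyp} with $A=\ell^s/s$, and the two lemmas give \eqref{lip} with $\ud=\W_s$ and $L=K$.
\end{remark}

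\begin{thebibliography}{99}
\small

\bibitem{AES} L. Ambrosio, M. Erbar and G. Savar\'e, Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces. \emph{Nonlinear Anal.} 137 (2016), 77--134.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.

\bibitem{AGS2} L. Ambrosio, N. Gigli and G. Savar\'e, Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below. \emph{Invent. Math.} 195 (2014), 289--391.

\bibitem{BGL} S. G. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 80 (2001), 669--696.

\bibitem{CWDS} J. Chemseddine, C. Wald, R. Duong and G. Steidl, Neural sampling from Boltzmann densities: Fisher--Rao curves in the Wasserstein geometry. arXiv:2410.03282.

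\bibitem{DFG} E. Dolera, S. Favaro and M. Giordano, Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130.

\bibitem{DFM} E. Dolera, S. Favaro and E. Mainini, Strong posterior contraction rates via Wasserstein dynamics. \emph{Probab. Theory Related Fields} (2024). arXiv:2203.10754.

\bibitem{DM} E. Dolera and E. Mainini, Lipschitz continuity of probability kernels in the optimal transport framework. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023). Numbering follows arXiv:2010.08380.

\bibitem{DW} P. Dupuis and H. Wang, Subsolutions of an Isaacs equation and efficient schemes for importance sampling. \emph{Math. Oper. Res.} 32 (2007), 723--757.

\bibitem{GH} N. Gigli and B.-X. Han, The continuity equation on metric measure spaces. \emph{Calc. Var. Partial Differential Equations} 53 (2015), 149--177.

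\bibitem{GKO} N. Gigli, K. Kuwada and S. Ohta, Heat flow on Alexandrov spaces. \emph{Comm. Pure Appl. Math.} 66 (2013), 307--331.

\bibitem{K} K. Kuwada, Duality on gradient estimates and Wasserstein controls. \emph{J. Funct. Anal.} 258 (2010), 3758--3774.

\bibitem{LMS} M. Liero, A. Mielke and G. Savar\'e, Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures. \emph{Invent. Math.} 211 (2018), 969--1117.

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New}. Springer, 2009.

\end{thebibliography}

\end{document}
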